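# Complementing finitely ambiguous Büchi automata without pruning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Li, Turrini, Vardi and Zhang proved that a finitely ambiguous Büchi automaton with $n$ states has a limit-deterministic complement with at most $2^n+4^n$ states. They proved a similar theorem for limit-deterministic automata by a separate argument. The known proofs for finite ambiguity first prune the graph of runs to a forest. We show that no pruning is needed. One construction, with a two-paragraph correctness proof, gives both theorems with the same bounds. In an independent last section we show that the order $4^n$ is optimal, answering a question of those authors.

## 1. Introduction

Let $\mathcal A=(Q,I,\delta,F)$ be a nondeterministic Büchi automaton (NBA) with $n$ states. A *path* on $a_0a_1\cdots$ is a sequence of states with $q_{t+1}\in\delta(q_t,a_t)$. It is *accepting* if it visits $F$ infinitely often. A *run* is an infinite path starting in $I$. A set $D\subseteq Q$ is *closed* if no transition leaves it.

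The automaton is *finitely ambiguous* if every word has finitely many accepting runs. No uniform bound is assumed. It is *limit-deterministic* if its transitions are deterministic on some closed set $D\supseteq F$.

### Previous results

Rabinovich [7] complemented finitely ambiguous NBAs by unambiguous automata with $2\cdot5^n$ states. An $O(4^n)$ complement, not required to be unambiguous, is implicit in his work and explicit in Li, Vardi and Zhang [5]. Feng et al. [3], extending [5], give three constructions:

- a rank-based complement with $O(6^n)$ states for finitely ambiguous NBAs (their Theorem 1);
- a limit-deterministic, slice-based complement with at most $2^n+4^n$ states for the same class (their Theorem 2);
- a limit-deterministic complement with at most $2^n+2^{|Q\setminus D|}3^{|F|}4^{|D\setminus F|}$ states for limit-deterministic NBAs (their Theorem 3).

For the last class, the order $4^n$ is due to Blahoudek et al. [1].

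The proofs for finite ambiguity in [3, 5, 7] share one plan: delete edges from the graph of runs until each vertex has at most one predecessor. One must then show that this preserves acceptance, that an automaton can compute the resulting forest, and that the forest has finitely many infinite branches. It follows that a word is rejected exactly when all late accepting vertices have finitely many descendants, and a breakpoint construction checks this. For limit-deterministic automata, [3] uses a second pruning, based on numerical priorities, with its own sequence of lemmas.

### What is new

We prove the following common generalization directly.

**Theorem 1.** *Let $D\supseteq F$ be closed. Suppose that from each reachable state of $D$, every infinite word has only finitely many accepting paths. Then the complement of $L(\mathcal A)$ is accepted by a limit-deterministic NBA with at most*
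$$2^n+2^{|Q\setminus D|}\,3^{|F|}\,4^{|D\setminus F|}\ \le\ 2^n+4^n$$
*states.*

A finitely ambiguous automaton satisfies the hypothesis with $D=Q$, since accepting paths from a reachable state extend, by one fixed prefix, to accepting runs. A limit-deterministic automaton satisfies it with its deterministic part as $D$. So Theorem 1 contains all three bounds of [3].

Section 2 is the whole proof. It uses the original transitions, with no forest, order on states, ranks or priorities. Its only outside ingredient is König's lemma.

The construction itself is a known one. It is the automaton that [3] uses for limit-deterministic inputs, which combines the safe set of [1] with the breakpoint of Miyano and Hayashi [6]. What is new is the correctness argument, which shows that determinism is unnecessary. Pruning served to make unwanted runs die, but it is enough that they keep meeting safe runs. A largest family of eventually disjoint runs supplies the safe runs. This use of bounded width is related to the argument of Kupferman and Vardi [4].

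The remaining sections are supplements. Section 3 deduces that the particular automata defined in [3] are correct. Section 4 proves a matching lower bound.

## 2. Proof of Theorem 1

A reader interested only in finite ambiguity may take $D=Q$.

### The automaton

The complement $\mathcal C$ has two phases. The first is the subset construction: it starts in $I$ and moves from $R$ to $\delta(R,a)$ on the letter $a$.

The second phase is deterministic. Its states are the triples $(R,S,B)$ with
$$R\subseteq Q,\qquad S\subseteq (R\cap D)\setminus F,\qquad B\subseteq (R\cap D)\setminus S .$$
These are the reachable, safe and breakpoint sets. On the letter $a$, the triple moves to
$$R'=\delta(R,a),\qquad S'=\delta(S,a)\setminus F,\qquad
B'=\begin{cases}\delta(B,a)\setminus S'&\text{if }B\ne\emptyset,\\ (R'\cap D)\setminus S'&\text{if }B=\emptyset.\end{cases}$$
The accepting states are the triples with $B=\emptyset$. From a first-phase state $R$, the automaton may *jump*: it makes the move of the triple $(R,\ (R\cap D)\setminus F,\ R\cap F)$.

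In a triple, a state outside $D$ has two possible positions, in $R$ or not. A state of $F$ has a third, in $B$. A state of $D\setminus F$ has a fourth, in $S$. This gives the size bound.

### Correctness

Fix $w=a_0a_1\cdots$, and let $R_t$ be the set of states reachable at time $t$. A jump at time $s$ determines triples $(R_t,S_t,B_t)$ for all $t\ge s$. By the rule for $S'$:

$(*)$ $S_t$ is the set of endpoints of the paths on $a_s\cdots a_{t-1}$ that start in $R_s\cap D$ and avoid $F$.

Call two runs *separated* if they are in different states at all sufficiently large times. A family of pairwise separated runs has at most $n$ members.

**If $\mathcal A$ rejects $w$, then $\mathcal C$ accepts $w$.** Among the runs on $w$ that enter $D$, take a largest pairwise separated family, possibly empty. No member is accepting, so from some time $s$ on, all members stay in $D\setminus F$. Jump at time $s$. By $(*)$, every member is in $S_t$ at each time $t\ge s$. Suppose that $B_t\neq\emptyset$ for all $t\ge u$, for some $u\geq s$. For these $t$, every state of $B_{t+1}$ has a predecessor in $B_t$, so König's lemma gives an infinite path through $B_u,B_{u+1},\dots$. As $B_u\subseteq R_u\cap D$, this path is the tail of a run that enters $D$. As $B_t\cap S_t=\emptyset$, that run is separated from every member of the family, contradicting maximality. So $B_t$ is empty infinitely often.

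**If $\mathcal A$ accepts $w$, then $\mathcal C$ rejects $w$.** Let $\rho$ be an accepting run of $\mathcal A$. To accept, $\mathcal C$ must jump, say at time $s$. By hypothesis, only finitely many accepting paths on $a_sa_{s+1}\cdots$ start in $R_s\cap D$. Choose $u\ge s$ such that each of them visits $F$ during $[s,u]$ and $\rho_u\in D$. If $\rho_t\in S_t$ for some $t\ge u$, then the path given by $(*)$, followed by the rest of $\rho$, would be one of these accepting paths and would avoid $F$ during $[s,u]$. Hence $\rho_t\in(R_t\cap D)\setminus S_t$ for all $t\ge u$. So if $B$ is ever empty at a time $t\ge u$, then $\rho$ enters $B$ at the next step and stays there forever. Thus $B_t$ is empty only finitely often. ∎

## 3. The particular automata of Feng et al.

The theorems of [3] are stated for specific automata. We show that these statements also follow. Pruning appears here only because two of those automata are defined by it.

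**Their Theorem 3.** For limit-deterministic $\mathcal A$, their automaton is the reachable part of $\mathcal C$, with $(R,S,B)$ written as
$$\bigl(R\setminus D,\ S,\ B,\ (R\cap D)\setminus(S\cup B)\bigr).$$

**Their Theorem 2.** Let $\mathcal A$ be finitely ambiguous, and order its states. Define $\mathcal A^e$ with the same $Q$, $I$ and $F$, over letters $(a,R)$. It moves from $p$ to $q$ when $p$ is the least $a$-predecessor of $q$ in $R$. On $\hat w=(a_0,R_0)(a_1,R_1)\cdots$ its reachable sets are again the $R_t$, and its graph of runs is the reduced run DAG of [3].

Predecessors in $\mathcal A^e$ are unique. So distinct runs are separated, and $\mathcal A^e$ is finitely ambiguous.

Moreover, $\mathcal A^e$ accepts $\hat w$ if and only if $\mathcal A$ accepts $w$. For the nontrivial direction, take an accepting run $\rho$ of $\mathcal A$. For each $t$, follow $\mathcal A^e$ to $\rho_t$ and then follow $\rho$. These are accepting runs of $\mathcal A$, so one of them arises for infinitely many $t$. That one is a run of $\mathcal A^e$.

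Now build $\mathcal C$ from $\mathcal A^e$ with $D=Q$. The images of $S$ and $R\setminus S$ partition $R'$. Hence the renaming $(R,S,B)\mapsto(R,R\setminus S,B)$ turns the runs of $\mathcal C$ on $\hat w$ into exactly the runs of their slice-based automaton on $w$.

**Their Theorem 1.** The rank-based automaton guesses ranks in $\{0,1,2\}$ for the states of each $R_t$. Ranks start at 2, are even on $F$, and do not increase along transitions of $\mathcal A^e$. A set $O$ follows these transitions, drops odd-ranked states, and is refilled with all even-ranked states after becoming empty. Acceptance requires $O$ to be empty infinitely often. Each state of $\mathcal A$ has at most six possible positions, so there are at most $6^n$ states.

An accepting run of $\mathcal A^e$ eventually has constant even rank, so it prevents $O$ from emptying infinitely often. Conversely, suppose $w$ is rejected. Take $s\ge1$ and the sets $S_t$ from the first half of the correctness proof, applied to $\mathcal A^e$. Use rank 2 before time $s$. From then on, use rank 1 on $S_t$ and rank 0 on $R_t\setminus S_t$. This is legal because the unique predecessor of a state in $S_{t+1}$ lies in $S_t$. From time $s$, the set $O$ obeys the rule for $B$. Our proof never used the particular value of $B_s$, so $O$ is empty infinitely often.

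**Remark.** We read the reduced transition function of [3] as the edge relation of the reduced DAG, which is its stated purpose. The formula printed there is $\delta(X\cap S_{\min},a)$, where $S_{\min}$ is the set of least predecessors. That formula can retain deleted edges, so it needs this correction.

For example, take one letter $a$, states $p<f<q<r$, $I=\{p\}$, $F=\{f\}$, and transitions
$$p\to p,f;\qquad f\to q;\qquad q\to q,r;\qquad r\to r.$$
The language is empty. The printed formula retains $q\to q$, because $q$ is the least predecessor of $r$. The slice-based automaton then traps $q$ in $B$ and also rejects $a^\omega$.

## 4. The bound is optimal

Feng et al. [3, Section 8] ask whether $4^n$ is also a lower bound. Boker, Kupferman and Rosenberg [2] proved the optimality of the $3^n$ breakpoint construction for alternation removal. I know of no earlier $\Omega(4^n)$ bound for either class considered here.

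**Theorem 2.** *For each $m\ge2$ there is an NBA with $m+3$ states and four letters, both finitely ambiguous and limit-deterministic, such that every NBA for its complement has at least $e^{-16}(4^m-3^m)$ states.*

So complementation costs $\Theta(4^n)$ states for both classes.

### The automaton

The states are $P=\{1,\dots,m\}$, the initial state $\iota$, the only accepting state $f$, and a sink. The letters act as follows and fix all states not mentioned.

- $\alpha$ and $\beta$ act on $P$ as generators of the symmetric group $\operatorname{Sym}(P)$.
- $\tau$ swaps $1$ and $f$.
- $\#$ sends $1$ to the sink and $\iota$ to $\{\iota,1\}$.

The states other than $\iota$ form a closed deterministic set. Every state except the sink has one predecessor per letter, so distinct accepting runs are separated. Hence the automaton is limit-deterministic and finitely ambiguous.

A *shuffle* is a word in $\{\alpha,\beta,\tau\tau\}^*$. It acts on $P$ by a permutation, its *effect*. We compose permutations from left to right. For each permutation $\pi$, fix a word in $\{\alpha,\beta\}^*$ with effect $\pi$, and also call it $\pi$. For $p\in P$ put
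$$\mu_p=(1\,p)\,\tau\tau\,(1\,p),\qquad \#_p=(1\,p)\,\#\,(1\,p),$$
where $(1\,1)$ is the identity. The shuffle $\mu_p$ has trivial effect, and among its paths starting in $P$, exactly the one from $p$ visits $f$. The word $\#_p$ sends $p$ to the sink, sends $\iota$ to $\{\iota,p\}$, and fixes the rest of $P$.

### Loops in a complement

Let $\mathcal M$ be an NBA for the complement, with $N$ states. For a state $q$ of $\mathcal M$, the effects of the shuffles labelling loops at $q$ form a submonoid of a finite group, hence a group $G_q$.

Call two states equivalent if each reaches the other by a shuffle. Equivalent states have conjugate groups. Indeed, if shuffles with effects $g$ and $h$ lead from $q$ to $q'$ and back, then
$$gG_{q'}g^{-1}=gG_{q'}h\,(gh)^{-1}\subseteq G_q,$$
and by symmetry the two groups have the same order.

**Claim.** *Let $m_1+m_2+m_3+m_4=m$, with all $m_j\ge 0$ and $m_3\ge1$. There is a state $q$ whose equivalence class has at least $m!/|G_q|$ elements, and such that $P$ splits into four $G_q$-invariant sets of these sizes.*

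*Proof.* Partition $P$ into sets $U,S,T$ of sizes $m_1$, $m_2$ and $m_3+m_4$. Let $t_1,t_2,\dots$ be a sequence in $T$ containing every element infinitely often. Put
$$x=\prod_{\pi\in \operatorname{Sym}(P)}\pi\pi^{-1}\ \prod_{p\in U\cup T}\mu_p,\qquad
w=\Bigl(\prod_{p\in S\cup T}\#_p\Bigr)\,x^N\#_{t_1}\,x^N\#_{t_2}\cdots .$$
The shuffle $x$ has trivial effect, and its path from $p\in P$ visits $f$ exactly when $p\notin S$. Before and after each copy of $x$, the reachable part of $P$ is $S\cup T$. Runs in $S$ at these positions never visit $f$, and runs in $T$ eventually reach the sink. So our automaton rejects $w$.

Fix an accepting run of $\mathcal M$ on $w$. Within the $i$th block $x^N$, it traverses a loop labelled $x^{k_i}$, with $k_i\ge1$, at some state $q_i$. Write $G_i=G_{q_i}$.

For each $\pi$, the word $x$ splits into two shuffles with effects $\pi$ and $\pi^{-1}$. Let $r_\pi$ be the state at this split in the first copy of $x$ on the loop. It is equivalent to $q_i$, and $r_\pi=r_\sigma$ implies $\pi\sigma^{-1}\in G_i$. So the class of every $q_i$ has at least $m!/|G_i|$ elements.

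It remains to find the invariant sets. At the start of each chosen loop, we may insert any loop at $q_i$ labelled by a shuffle. The run of $\mathcal M$ remains accepting, so our automaton must reject the new word. We use this three times.

1. *Every $G_i$ preserves $U$.* Otherwise one insertion moves a run from $S\cup T$ into $U$. That run never reaches the sink and visits $f$ in every later copy of $x$.

2. *For all large $i$, the group $G_i$ preserves $S$.* Otherwise there is one $p\in S$ such that, for infinitely many $i$, some $g\in G_i$ moves $p$ out of $S$. At each such $i$, insert a loop with effect $g$, then $x^{k_i}$, then a loop with effect $g^{-1}$. The run through $p$ visits $f$ in each insertion and returns to $p$, so it is accepting.

3. *For some large $i$, the group $G_i$ preserves a subset of $T$ of size $m_3$.* Choose $i_0$ such that $G_i$ preserves $U$, $S$ and $T$ for all $i\ge i_0$. Define
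$$X_{i_0}=T,\qquad X_{i+1}=X_iG_i\setminus\{t_i\},$$
where $X_iG_i$ is the union of the $G_i$-orbits meeting $X_i$. If all $X_i$ were nonempty, König's lemma would give $p_i\in X_i$ and $g_i\in G_i$ with $p_{i+1}=p_ig_i\ne t_i$. Inserting loops with effects $g_i$ would then produce a run that is in $T$ before every late copy of $x$, and is therefore accepting. So there is a first $i\ge i_0$ with $|X_{i+1}|<m_3$. For this $i$,
$$m_3\le |X_i|\le|X_iG_i|\le|X_{i+1}|+1\le m_3 .$$
Thus $X_i$ is $G_i$-invariant and has size $m_3$.

Take $q=q_i$ and the sets $U$, $S$, $X_i$ and $T\setminus X_i$. ∎

### Counting

Give each vector $(m_1,\dots,m_4)$ in the Claim the weight $m!/(m_1!\cdots m_4!)$. The total weight is $4^m-3^m$. Assign each vector to an equivalence class supplied by the Claim.

Consider a class $K$ that receives a vector. Its groups are conjugate, so they have the same orbit sizes $\lambda_1,\dots,\lambda_r$. Their order is at most $\prod_j\lambda_j!$, so
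$$|K|\ge \frac{m!}{\prod_j\lambda_j!}.$$

Each vector assigned to $K$ arises from one of the $4^r$ ways to colour the orbits with four colours. Suppose colour $c$ receives $r_c$ orbits. Then
$$\frac{m_c!}{\prod_{j\text{ of colour }c}\lambda_j!}\ \ge\ r_c!\,.$$
The left side counts words with $\lambda_j$ copies of each such symbol $j$. The right side counts those in which equal symbols are consecutive.

Since $r!/(r_1!\cdots r_4!)\le 4^r$, the weight of the vector is at most
$$\frac{|K|}{r_1!\cdots r_4!}\le |K|\,\frac{4^r}{r!}.$$
So $K$ receives total weight at most $|K|\,16^r/r!\le e^{16}|K|$. Summing over the classes gives $4^m-3^m\le e^{16}N$, which proves Theorem 2. ∎
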